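\documentclass[12pt]{article}
\usepackage{a4,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{pf}{\noindent{\it Proof.}}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\newcommand{\dx}{\partial_x}
\newcommand{\dy}{\partial_y}
\newcommand{\pr}{\mbox{\bf pr}\,}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\fr}[1]{\mathfrak{#1}}

\begin{document}

\begin{center}
{\bf\Large Delay ordinary differential equations of arbitrary order
with large Lie symmetry algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{center}{\bf Abstract}\end{center}
\begin{quotation}
Analytic delay ordinary differential systems (DODSs) of order $N$ with one
delay are classified for every $N$, provided that their point symmetry algebra
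has dimension $2N+2\le n\le\infty$. Such a system either reduces to an
ordinary differential equation for a linear delay expression, or belongs to one
of seven explicit families. Systems of the first kind, called composite, can
have $n=\infty$ without being linearizable. For all other systems of order
$N\ge2$ the sharp bound is $n\le 2N+3$, and a single system attains it. These
results correct the bound $2N+2$ and the linearization criteria stated in the
literature. If the delayed point is required to move, the bound drops to $2N+1$,
with exactly one exception in each order $N\ge3$.
\end{quotation}

\section{Introduction}

Since the work of Sophus Lie it has been known that a differential equation
with many symmetries must have a very special form. The point symmetry algebra
of a scalar ordinary differential equation (ODE) has dimension at most $8$ in
order two and at most $N+4$ in order $N\ge3$, and the maximum is reached only by
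linearizable equations~\cite[Chapter~6]{Olver}. The same question can be asked
for delay ordinary differential equations (DODEs), in which the unknown function
is evaluated both at $x$ and at an earlier point $x_-$.

Dorodnitsyn, Kozlov, Meleshko and Winternitz~\cite{DKMW1} proposed to treat a
DODE and the relation defining $x_-$ as one object, a delay ordinary
differential system (DODS). Their main theorem says that a first-order DODS
whose symmetry algebra has dimension $n\ge4$ is linearizable, that is,
equivalent to a linear DODE with a solution independent delay. Linear systems
were studied further in~\cite{DKMW2}. For nonlinear second-order systems the
bound $n\le6$ is given in~\cite{DKMW3}. The most general statements known to us
are due to the same authors and concern any order $N$. We quote them from the
review~\cite[Section~2.3]{Review}:
\begin{enumerate}
\item[(a)] a DODS that is not linearizable has $n\le 2N+2$;
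\item[(b)] a DODS with $n=\infty$ is linearizable;
\item[(c)] a DODS with $2N$ linearly connected (pointwise proportional)
symmetries is linearizable.
\end{enumerate}

We show that all three statements fail for every $N\ge2$, and we prove sharp
results in their place. Already in order two the system
\begin{equation}\label{ex1}
\ddot y=\dot y_-+e^{\dot y-y_-},\qquad x_-=x-1
\end{equation}
has $n=\infty$, the system
\begin{equation}\label{ex2}
\ddot y=\frac{\dot y^2-\dot y_-^2}{2(y-y_-)},\qquad
x_-=x-\frac{2(y-y_-)}{\dot y+\dot y_-}
\end{equation}
has $n=7$, and neither is linearizable. Both lie where the rank of the prolonged
linearly connected symmetries drops, a case not covered by the proof of (c) for
$N=2$ in~\cite{DKMW3}. Our main result, Theorem~\ref{main}, lists all analytic
DODSs of any order with $n\ge2N+2$. For $N=1$ it gives the theorem
of~\cite{DKMW1}.

We take from~\cite{DKMW1,DKMW3} the use of the list of planar Lie
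algebras~\cite{GKO} and the emphasis on linearly connected fields. Two further
problems have to be solved. The list says nothing about infinite-dimensional
algebras, and its normal forms hold near one point, while a DODS involves two
distant points.

Section~\ref{form} fixes the class of systems. In Section~\ref{conn} we introduce
composite DODSs and prove the correct form of (c). The correct form of (b) is
obtained in Section~\ref{inf}. Finite-dimensional algebras are treated in
Section~\ref{class}, and Section~\ref{reg} concerns systems whose delayed point
moves. Section~\ref{concl} contains a summary. The exceptional algebras and
systems are collected in Tables~1 and~2 of the Appendix.

\section{Formulation of the problem}\label{form}

Let $\Omega\subset\mathbb R^2$ be open and connected. A DODS of order $N\ge1$
consists of a DODE and a delay relation,
\begin{align}
y^{(N)}&=f(x,y,\dots,y^{(N-1)},y_-,\dots,y_-^{(N-1)}),\label{DODE}\\
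x_-&=g(x,y,\dots,y^{(N-1)},y_-,\dots,y_-^{(N-1)}),\qquad x_-<x.\label{delay}
\end{align}
Here $y_-^{(i)}=y^{(i)}(x_-)$, the functions $f$ and $g$ are real analytic on a
connected open set, and the points $p=(x,y)$ and $p_-=(x_-,y_-)$ lie in
$\Omega$. We write $\Delta x=x-x_-$, $\Delta y=y-y_-$ and assume that
\begin{enumerate}
\item[(C1)] $f$ depends on at least one of $y_-,\dots,y_-^{(N-1)}$;
\item[(C2)] $g$ depends on at least one of $x,y,\dots,y^{(N-1)}$.
\end{enumerate}
Condition (C2) is a coordinate-free version of the requirement
$g\not\equiv\mbox{const}$ of~\cite{DKMW1}. A relation violating it does not
involve the present point at all. For $N=1$ such a relation becomes
$x_-=\mbox{const}$ after a change of variables.

For a vector field $X=\xi(x,y)\dx+\eta(x,y)\dy$ put
\begin{gather*}
\zeta_i=D^i(\eta-\xi\dot y)+\xi y^{(i+1)},\\
\pr X=\xi\dx+\sum_{i\le N}\zeta_i\,\partial_{y^{(i)}}
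+\xi^-\partial_{x_-}+\sum_{i<N}\zeta_i^-\,\partial_{y_-^{(i)}} .
\end{gather*}
The total derivative $D$ acts on the present variables only, and the superscript
``$-$'' means evaluation at the delayed variables. The symmetry algebra $L$
consists of the analytic vector fields on $\Omega$ that satisfy the determining
equations
\begin{equation}\label{det}
\zeta_N=\pr X\,f,\qquad \xi^-=\pr X\,g
\end{equation}
on the system (\ref{DODE}),(\ref{delay}). We put $n=\dim L$. An analytic identity
between symmetries that holds on an open subset holds on all of $\Omega$. In
particular, restriction of $L$ to an open subset is injective. By a meromorphic
function we mean a quotient of analytic functions.

Let $J^k$ be the manifold of $k$-jets of curves in $\Omega$. The delay relation
is a hypersurface $M\subset J^{N-1}\times J^{N-1}$ of dimension $2N+1$. We write
its points as $(q,q_-)$. The DODE is a map $M\to J^N$. Conditions (C1) and (C2)
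say that
\begin{equation}\label{sub}
M\to J^N\quad\mbox{and}\quad M\to J^{N-1},\ (q,q_-)\mapsto q_-,
\quad\mbox{are submersions}
\end{equation}
at generic points, i.e.\ on an open dense subset. We may therefore always assume
that the present $N$-jet and the delayed $(N-1)$-jet avoid given nowhere dense
sets.

Equivalence of DODSs is local. We restrict to a neighbourhood of a generic point
of $M$ and apply a point transformation defined near $\{p,p_-\}$. The inequality
$x_-<x$ is not preserved by such transformations and is not imposed on normal
forms.

\begin{remark}\rm
The functions in~\cite{DKMW1} are only called smooth, but some hypothesis that
ties a symmetry near $p$ to its values near $p_-$ is needed even for $N=1$. The
system $\dot y=x_-=(y+y_-)/x$ says that the tangent at $p$ is the line dual to
$p_-$. It is not linearizable, since its delay relation is not of the form
$a(p)=b(p_-)$. Yet locally it admits eight smooth fields, which act projectively
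near $p$ and by the dual action near $p_-$. Analyticity excludes this.
\end{remark}

\section{Linearly connected symmetries and composite DODSs}\label{conn}

Consider a linear delay expression of order $k$, where $1\le k\le N$:
\begin{equation}\label{u}
u=y^{(k)}+\sum_{i<k}\left(a_i(x)y^{(i)}+b_i(x)y_-^{(i)}\right),\qquad x_-=g(x).
\end{equation}
We call a DODS {\it composite} if it is equivalent to an ODE for such an
expression,
\begin{equation}\label{comp}
u^{(N-k)}=F(x,u,\dots,u^{(N-k-1)}),\qquad x_-=g(x).
\end{equation}
Here the derivatives of $u$ take the dependence of $x_-$ on $x$ into account. For
$k=N$ the equation reads $u=F(x)$, which is the general linear DODS. Thus for
$N=1$ ``composite'' means ``linearizable''.

Every solution $\rho(x)$ of the linear DODS $u=0$ gives a transformation
$y\mapsto y+\varepsilon\rho(x)$ that preserves (\ref{comp}), whatever the
function $F$ is.

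\begin{proposition}\label{exinf}
For every $N\ge2$ the DODS
\begin{equation}\label{exN}
y^{(N)}=y_-^{(N-1)}+e^{\dot y-y_-},\qquad x_-=x-1
\end{equation}
has an infinite-dimensional Abelian algebra of linearly connected symmetries and
is not linearizable.
\end{proposition}

\begin{pf}
The DODE is $u^{(N-1)}=e^u$ with $u=\dot y-y_-$. The equation
$\lambda=e^{-\lambda}$ has infinitely many complex roots, and for each of them
the real and imaginary parts of $e^{\lambda x}\dy$ are symmetries.

Suppose that in new variables the DODE is linear and $\bar x_-=\bar g(\bar x)$.
Then $\bar x(x-1,y_-)=\bar g(\bar x(x,y))$ for independent $y$ and $y_-$. Hence
$\bar x$ depends on $x$ only, near both points. Such a change of variables turns
a linear DODE into one whose right-hand side is polynomial in $\dot y$. The
right-hand side of (\ref{exN}) is not.
\end{pf}

The next theorem shows that composite systems account for all examples of this
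kind.

\begin{theorem}\label{thconn}
Let $V\subset L$ be an Abelian algebra of linearly connected fields with
$\dim V\ge2N$. Then the DODS is composite. It takes the form (\ref{comp}) in any
coordinates in which a chosen nonzero element of $V$ equals $\dy$ near both $p$
and $p_-$.
\end{theorem}

\begin{pf}
We may assume that $\dim V=2N$. Denote the new coordinates by $(x,y)$ near $p$
and by $(t,z)$ near $p_-$. An element of $V$ is $\rho(x)\dy$ near $p$ and
$\sigma(t)\partial_z$ near $p_-$. Each of the functions $\rho$, $\sigma$
determines it.

{\it The delay relation.} The linear map
$$
V\to\mathbb R^{2N},\qquad
X\mapsto\left(\rho(x),\dots,\rho^{(N-1)}(x),\sigma(t),\dots,\sigma^{(N-1)}(t)\right)
$$
is bijective for generic $(x,t)$. Indeed, the Wronskian of linearly independent
analytic functions does not vanish identically. So for generic $x$ the first $N$
components have a kernel of dimension $N$, and for generic $t$ the last $N$
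components are injective on this kernel.

If $x$ and $t$ were independent on $M$, then at some point the tangent space of
$M$ would project onto the $(x,t)$-plane and contain all $2N$ remaining
directions. This is impossible since $\dim M=2N+1$. By (\ref{sub}), $M$ is
therefore given by $t=\psi(x)$ with $\psi'\ne0$. We reparametrize $t$ so that
$t=x$. This changes the derivatives of $z$ linearly and does not affect the
assertion.

{\it The DODE.} It now reads $y^{(N)}=f(x,c)$, where
$c=(y,\dots,y^{(N-1)},z,\dots,z^{(N-1)})$. Call a {\it relation} any nonzero
linear differential expression in $y(x)$, $z(x)$, with coefficients meromorphic
in $x$, that vanishes on all pairs $(\rho,\sigma)$ coming from $V$. By
(\ref{det}), each fixed value of $c$ gives the relation
$$
E_c=y^{(N)}-\sum_{i<N}\left(f_{y^{(i)}}(x,c)\,y^{(i)}+f_{z^{(i)}}(x,c)\,z^{(i)}\right).
$$
Let $k$ be the least order of a relation. If $k=N$, all the $E_c$ coincide and the
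DODE is linear. Let $k<N$, and let $u$ be a relation of order $k$. We shrink the
interval whenever poles or zeros of coefficients must be avoided.

Suppose that $u$ contains $z^{(k)}$. Then $u$ and its derivatives express
$\sigma^{(k)},\dots,\sigma^{(N-1)}$ through
$\rho,\dots,\rho^{(N-1)},\sigma,\dots,\sigma^{(k-1)}$. Together with one $E_c$
this gives a closed linear system of first-order ODEs for these $N+k$ functions.
Hence $\dim V\le N+k<2N$, a contradiction. So we can normalize $u$ to be
$y^{(k)}$ plus terms of order less than $k$. Moreover $k\ge1$, because $V\neq0$.

Subtract from $E_c$ a combination of $u,u',\dots,u^{(N-k)}$ that removes
$y^{(k)},\dots,y^{(N)}$. The remainder has order less than $k$ in $y$ and less
than $N$ in $z$. If it is nonzero, it is a relation, so its order $l$ in $z$
satisfies $k\le l<N$. Together with $u$ it then gives a closed linear first-order
system for $\rho,\dots,\rho^{(k-1)},\sigma,\dots,\sigma^{(l-1)}$, and
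$\dim V\le k+l<2N$. Thus the remainder vanishes:
$$
E_c=u^{(N-k)}+\sum_{i<N-k}\gamma_i(x,c)\,u^{(i)} .
$$
The function $F=u^{(N-k)}-y^{(N)}+f$ depends only on $x$ and $c$. For fixed $x$
its differential at $c$ is the linear form $u^{(N-k)}-E_c$, which is a
combination of the independent linear forms $u,\dots,u^{(N-k-1)}$. Hence
$F=F(x,u,\dots,u^{(N-k-1)})$, and the DODE is (\ref{comp}).
\end{pf}

\section{Infinite-dimensional symmetry algebras}\label{inf}

In this section we show that Theorem~\ref{thconn} applies whenever $n=\infty$.
The main tool rests on the fact that the DODE contains $y^{(N)}$ but not
$y_-^{(N)}$.

\begin{lemma}\label{rec}
Let $X_0,X_1,\ldots\in L$. Suppose that there is an integer $s$ such that, at each
point of some nonempty open set, the sequence of values of the $X_j$ satisfies a
nontrivial linear recurrence of order at most $s$. The coefficients of the
recurrence may depend on the point, but not on $j$. Then the $X_j$ span a
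finite-dimensional space.
\end{lemma}

\begin{pf}
Form the matrix with columns $i=0,\dots,s$, the $i$-th column listing the
components of $X_i,X_{i+1},\dots$. Its maximal minors vanish on an open set and
hence on $\Omega$. So the sequence satisfies a recurrence over the field of
meromorphic functions on $\Omega$. Let $\chi(\lambda)$ be the monic
characteristic polynomial of the shortest one. The first $\deg\chi$ columns have
a nonzero maximal minor, so this recurrence is also the shortest one at a generic
point. Near such a point we have, for $j\ge\deg\chi$,
\begin{equation}\label{expo}
X_j=\sum_\alpha\phi_\alpha^{\,j}\,P_\alpha(j).
\end{equation}
Here the $\phi_\alpha$ are the distinct nonzero roots of $\chi$, which are complex
analytic functions of the real variables $x,y$. Each $P_\alpha$ is a polynomial
whose coefficients are analytic complex vector fields, and its degree is the
multiplicity of $\phi_\alpha$ minus one.

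It suffices to prove that $\chi$ has constant coefficients. Suppose that some
monic irreducible factor of $\chi$ has nonconstant coefficients, and let $m$ be
the largest multiplicity of such a factor. A factor of this kind has no constant
root $\kappa$ on any open set. Otherwise it would vanish at $\kappa$ on all of
$\Omega$ and divide $(\lambda-\kappa)(\lambda-\bar\kappa)$. Consequently, near
both $p$ and $p_-$ every nonconstant root has multiplicity at most $m$, and near
$p$ some nonconstant root $\phi$ has multiplicity $m$. Let
$\xi_*\dx+\eta_*\dy\ne0$ be the leading coefficient of its polynomial in
(\ref{expo}).

By (\ref{sub}) there is a generic point of $M$ at which $\phi(p)$ differs from all
constant roots and
$$
A=(D\phi/\phi)^N(\eta_*-\xi_*\dot y)\ne0 .
$$
Substitute (\ref{expo}) into the first equation (\ref{det}) at this point. The
result is a linear relation between sequences of the form $j^r\kappa^j$, and
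these are linearly independent. Each differentiation raises the power of $j$ by
at most one. On the left the sequence $j^{m-1+N}\phi(p)^j$ has coefficient $A$.
The right-hand side contains at most $N-1$ derivatives of $X_j$, so nonconstant
roots contribute only powers $j^r$ with $r\le m+N-2$. Constant roots contribute
only terms with $\kappa\ne\phi(p)$. Thus $A=0$, a contradiction.
\end{pf}

In particular, if $X\ne0$ and, on an open set, all the fields $\phi^jX$ are
restrictions of symmetries, then $\phi$ is constant.

\begin{lemma}\label{fol}
If $n=\infty$, then $L$ has a subalgebra $L'$ of finite codimension whose elements
have the form $\xi(x)\dx+\eta(x,y)\dy$ in suitable coordinates on some rectangle.
\end{lemma}

\begin{pf}
We construct an ODE of order $k\ge1$ that is invariant under a subalgebra of
finite codimension. Lie's bounds, recalled in the Introduction, then force $k=1$.
It remains to transform the solutions of this ODE into the lines
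$x=\mbox{const}$.

Suppose that $g$ depends on a present derivative, and let $y^{(k)}$ be the highest
one. For a fixed generic $q_-$ the relation (\ref{delay}) is an ODE of order $k$.
It is invariant under the symmetries whose prolongation vanishes at $q_-$, and
these form a subalgebra of codimension at most $N+1$.

Otherwise, by (C2), for each fixed generic $q_-$ the relation defines a plane
curve $\gamma(q_-)$, and the flows of $L$ permute these curves. Let
$\Gamma_k:M\to J^k$ send $(q,q_-)$ to the $k$-jet of $\gamma(q_-)$ at $p$. These
maps are equivariant, and $\Gamma_0$ is a submersion. Since $\dim J^k=k+2$, there
is a least $k\ge1$ for which $\Gamma_k$ is nowhere a submersion. Locally its image
is a graph over an open subset of $J^{k-1}$. This is an ODE of order $k$
invariant under $L$.
\end{pf}

We also need an identity known from the work of Razmyslov~\cite{Raz}. For three
vector fields put
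$$
T=\sum_{\pi\in S_3}\operatorname{sgn}(\pi)\,\ad X_{\pi(1)}\ad X_{\pi(2)}\ad X_{\pi(3)} .
$$
For fields $X_i=\xi_i\partial$ on a line, with Wronskian $W=W(\xi_1,\xi_2,\xi_3)$,
it states that
\begin{equation}\label{T}
T(h\partial)=-2Wh\,\partial .
\end{equation}
To check this, put $w_1=\xi_2\xi_3'-\xi_3\xi_2'$ and define $w_2,w_3$ cyclically.
Then $T(h\partial)=\sum[\xi_i\partial,[w_i\partial,h\partial]]$, while
$\sum\xi_iw_i=\sum\xi_i'w_i=\sum\xi_iw_i'=0$ and
$\sum\xi_iw_i''=-\sum\xi_i'w_i'=W$. Next, Cramer's rule gives
\begin{equation}\label{cramer}
Wh=W(h,\xi_2,\xi_3)\,\xi_1+W(\xi_1,h,\xi_3)\,\xi_2+W(\xi_1,\xi_2,h)\,\xi_3 .
\end{equation}
So if all Wronskians of triples from a space of functions are constant, then
either they all vanish or the space has dimension three.

\begin{theorem}\label{thinf}
If $n=\infty$, then $L$ contains an infinite-dimensional Abelian algebra of
linearly connected fields. Hence the DODS is composite.
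\end{theorem}

\begin{pf}
Take $L'$ from Lemma~\ref{fol}, and let $K\subset L'$ be the ideal defined by
$\xi=0$.

{\it Step 1: $K$ is infinite-dimensional.} We adapt the connection between
subalgebras of finite codimension in the Witt algebra and linear recurrences,
for which see Petukhov and Sierra~\cite{PS}. Suppose that $\dim K<\infty$. The
centralizer of $K$ then has finite codimension in $L'$, so its coefficients
$\xi(x)$ form an infinite-dimensional space. By (\ref{cramer}) it contains fields
$X_1,X_2,X_3$ for which $\phi=-2W(\xi_1,\xi_2,\xi_3)$ is not constant. The
corresponding operator $T:L'\to L'$ annihilates $K$ and multiplies the
coefficient $\xi$ by $\phi$.

Put $Y=X_1$ and $Z=[Y,TY]$. The coefficient of $\dx$ in $Z$ is $\phi'\xi_1^2$. For
every real polynomial $a$ and every $j\ge0$,
\begin{equation}\label{id}
T\left([a(T)Y,\,T^{j+1}Y]-[Ta(T)Y,\,T^jY]\right)=2\,a(T)\,T^{j+1}Z .
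\end{equation}
Indeed, the difference of the two brackets and the field $2a(T)T^jZ$ have the same
coefficient $2a(\phi)\phi^j\phi'\xi_1^2$ of $\dx$, and $T$ annihilates $K$.

Fix a point of the rectangle. Vanishing of the $4$-jets of $a(T)Y$ and $Ta(T)Y$
at this point imposes $60$ linear conditions on $a$. They hold for some $a\ne0$
of degree at most $60$. The brackets in (\ref{id}) then have zero $3$-jets. Since
$T$ is a differential operator of order at most three, both sides of (\ref{id})
vanish at the point for all $j$. By Lemma~\ref{rec} the fields $T^{j+1}Z$ span a
finite-dimensional space. But their coefficients $\phi^{j+1}\phi'\xi_1^2$ are
linearly independent. This contradiction proves that $\dim K=\infty$.

{\it Step 2: the structure of $K$.} Take three elements $\eta_i(x,y)\dy$ of $K$,
and let $W$ be their Wronskian with respect to $y$. By (\ref{T}), multiplication
by $W$ preserves $K$, so $W$ is constant by Lemma~\ref{rec}. By (\ref{cramer}) and
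Step~1, all these Wronskians vanish. The restriction of $K$ to any line
$x=\mbox{const}$ thus has dimension at most two. It follows that $[K,K]$ is
Abelian.

If $[K,K]=0$, we are done. Otherwise we transform a nonzero element of $[K,K]$
into $\dy$, keeping $x$. Every $X\in K$ satisfies $[\dy,[\dy,X]]=0$, so
$X=(\alpha(x)y+\beta(x))\dy$. Since $(\ad X)^j\dy=(-\alpha)^j\dy$,
Lemma~\ref{rec} shows that $\alpha$ is constant. The fields with $\alpha=0$ have
codimension at most one in $K$ and form the required algebra.
\end{pf}

\section{Classification of invariant DODSs}\label{class}

We now consider a DODS that is not composite and has $n\ge2N+2$. By
Theorem~\ref{thinf}, $n$ is finite.

Gonz\'alez-L\'opez, Kamran and Olver~\cite[Table~1]{GKO} showed that a nonzero
finite-dimensional real Lie algebra of planar vector fields is, near a generic
point, equivalent to one of 28 types. We use the following consequences of their
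list. The algebras named below are written out in our Table~1.
\begin{enumerate}
\item[(L1)] An algebra of dimension at least four contains a two-dimensional
subalgebra of linearly connected fields, or the similarity algebra
$\{\dx,\ \dy,\ x\dx+y\dy,\ y\dx-x\dy\}$ (see also \cite[Section~4.4]{DKMW1}).
\item[(L2)] An algebra of dimension at least six is $\fr{aff}(2)$,
$\fr{so}(3,1)$, $\fr{so}(2,2)$, $\fr{sl}(3)$, or belongs to one of the series
20--28.
\item[(L3)] An algebra of the series 20--28 has an Abelian subalgebra $V$ of
linearly connected fields. Its codimension is at most two in the series 20--25.
The series 26, 27, 28 are $\fr b_d$, $\fr s_d$, $\fr g_d$, and there $V=V_d$ has
dimension $d+1$.
\end{enumerate}
The next lemma allows us to use one normal form at both $p$ and $p_-$.

\begin{lemma}\label{chart}
Suppose that in some local coordinates $(\bar x,\bar y)$ a subalgebra of $L$
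consists of polynomial fields and contains $X_1=\partial_{\bar x}$,
$X_2=\partial_{\bar y}$ and
$X_3=\alpha\bar x\partial_{\bar x}+\beta\bar y\partial_{\bar y}$ with
$\alpha\beta\ne0$. Then $\bar x,\bar y$ extend to meromorphic functions on
$\Omega$. Wherever $X_1\wedge X_2\ne0$ they are local coordinates, and every
element of the subalgebra is given there by the same formula.
\end{lemma}

\begin{pf}
The extensions are $\alpha\bar x=(X_3\wedge X_2)/(X_1\wedge X_2)$ and
$\beta\bar y=(X_1\wedge X_3)/(X_1\wedge X_2)$. The identities
$X_1\bar x=X_2\bar y=1$, $X_1\bar y=X_2\bar x=0$ and
$X=A(\bar x,\bar y)X_1+B(\bar x,\bar y)X_2$, with polynomials $A,B$, are
meromorphic. They therefore persist on $\Omega$.
\end{pf}

\subsection{Construction of the systems}

We shall use three rules.
\begin{enumerate}
\item[(R1)] The hypersurface $M$ meets no open orbit in $J^{N-1}\times J^{N-1}$.
Near a point whose orbit has dimension $2N+1$, it coincides with that orbit.
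\item[(R2)] If a symmetry fixes a point $(q,q_-)\in M$, then $\zeta_N=0$ at the
corresponding point of the system. If this equation for $y^{(N)}$ has no
solution, there is no DODS. The same holds, by (\ref{sub}), if it forces
$y^{(N)}\equiv0$. If it has exactly one solution, there is at most one invariant
DODE over $M$.
\item[(R3)] If $M$ is given by $G=0$ with $\partial G/\partial y^{(N-1)}\ne0$, then
$DG=0$ is an invariant equation of order $N$ over $M$. Indeed, it says that the
prolonged present curve, with $q_-$ kept fixed, is tangent to $M$.
\end{enumerate}

\subsection{Order $N=1$}

Here we follow~\cite{DKMW1} and use (L1). The similarity algebra has an open orbit
through every pair of distinct points. It is excluded by Lemma~\ref{chart} and
(R1). Two commuting linearly connected fields are excluded by
Theorem~\ref{thconn}.

There remains a pair with $X_2=hX_1$ and $[X_1,X_2]=X_1$, so that $X_1h=1$. Near
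each of the two points we take $h$ as $y$ and a first integral of $X_1$ as $x$.
Then $X_1=\dy$ and $X_2=y\dy$. If $\Delta y\equiv0$ on $M$, then (R2) applied to
$(y-y_0)\dy$ gives $\dot y\equiv0$, which is not allowed. Otherwise $M$ is tangent
to $\dy$ and $\partial_{y_-}$, and the system is $\dot y=c(x)\Delta y$,
$x_-=g(x)$. This system is linear. Thus every first-order DODS with $n\ge4$ is
composite.

From now on $N\ge2$. By Theorem~\ref{thconn} we have $\dim V\le2N-1$ in (L3). Since
$n\ge2N+2$, the only candidates for $L$ are
\begin{gather*}
\fr b_{2N-2},\quad \fr g_{2N-2},\quad \fr s_{2N-2},\quad \fr g_{2N-3}
\qquad (N\ge2),\\
\fr{aff}(2),\quad \fr{so}(3,1),\quad \fr{so}(2,2)\quad (N=2),
\qquad\qquad \fr{sl}(3)\quad (N=2,3).
\end{gather*}
Lemma~\ref{chart} applies to all of them, and we work in its coordinates.

\subsection{The series $\fr b_d$, $\fr s_d$ and $\fr g_d$}

Let $[i,j]$ be the divided difference of $y$ with the node $x$ taken $i$ times and
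the node $x_-$ taken $j$ times:
\begin{equation}\label{dd}
[i,j]=\frac{1}{(i-1)!}D^{i-1}\frac{y}{(x-x_-)^j}
+\frac{1}{(j-1)!}D_-^{j-1}\frac{y_-}{(x_--x)^i}.
\end{equation}
Here $D_-$ is the total derivative in the delayed variables, and the second term
is absent for $j=0$. The expression $[i,j]$ vanishes exactly when its $i+j$ data
are interpolated by a polynomial of degree at most $i+j-2$. It satisfies
\begin{equation}\label{ddrules}
\Delta x\,[i,j]=[i,j-1]-[i-1,j],\qquad D[i,j]=i\,[i+1,j].
\end{equation}

Let $i+j=d+2$. Then $[i,j]$ is annihilated by the prolongations of $\dx$ and of
$V_d=\{\dy,\dots,x^d\dy\}$. It has weight $-(d+1)$ under $x\dx$ and weight $1$
under $y\dy$. For $P_d=x^2\dx+d\,xy\,\dy$ we have
\begin{equation}\label{P}
\pr P_d\,[i,j]=-(ix+jx_-)\,[i,j].
\end{equation}
Indeed, for $d+2$ distinct nodes the divided difference is
$\sum_a y_a/\prod_{b\ne a}(x_a-x_b)$. The field $P_d$ multiplies the $a$-th term
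by $d\,x_a-\sum_{b\ne a}(x_a+x_b)=-\sum_bx_b$. Formula (\ref{P}) follows when the
nodes coalesce.

\medskip\noindent{\bf The hypersurface $\Delta x=0$.}
In the new coordinates this case has to be considered. If $d\ge N$, the field
$(x-x_0)^N\dy$ fixes all points with $x=x_-=x_0$ and has $\zeta_N=N!$, which
contradicts (R2). The only other candidate is $\fr g_1$ with $N=2$. Using $\dx$
and $V_1$ we move a generic point of $M$ to $x=x_-=y=\dot y=0$ with $y_-\ne0$. It
is fixed by $x\dx+cP_1$ with $c=\dot y_-/y_-$. There $\zeta_2=-2\ddot y$, and (R2)
excludes this case too. So we may assume that $\Delta x\ne0$.

\medskip\noindent{\bf Algebras $\fr b_{2N-2}$ and $\fr g_{2N-2}$.}
The fields $\dx$ and $x\dx$ move $x$ and $x_-$ independently. For fixed $x,x_-$ the
algebra $V_{2N-2}$ translates the $2N$ remaining coordinates along the hyperplane
$[N,N]=0$. The field $y\dy$ supplies the last direction where $[N,N]\ne0$. By
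(R1), $M$ is given by $[N,N]=0$. A point of $M$ is then fixed by
$(y-Q(x))\dy$, where $Q$ is its interpolating polynomial. This field multiplies
$[N+1,N-1]$ by one, so (R2) gives
\begin{equation}\label{S1}
[N+1,N-1]=0,\qquad [N,N]=0 .
\end{equation}
By (\ref{P}) this system admits all of $\fr g_{2N-2}$. For $N=2$ it is (\ref{ex2}).

\medskip\noindent{\bf Algebra $\fr s_{2N-2}$.}
The function $I=(\Delta x)^N[N,N]$ is invariant. The subalgebra obtained by
omitting $P_{2N-2}$ already has orbits of dimension $2N+1$. So $M$ is a level set
$I=C$, and this subalgebra is locally transitive on it. Its invariant
$h=(\Delta x)^N[N+1,N-1]$ must be constant on the system. By (\ref{P}),
$\pr P_{2N-2}\,h=-\Delta x\,h$, and hence $h=0$. For $C=0$ we recover (\ref{S1}).
For $C\ne0$ a scaling of $y$ gives the invariant system
\begin{equation}\label{S2}
[N+1,N-1]=0,\qquad (\Delta x)^N[N,N]=1 .
\end{equation}

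\medskip\noindent{\bf Algebra $\fr g_{2N-3}$.}
Put $w_1=[N,N-1]$ and $w_2=[N-1,N]$. For fixed $x,x_-$ the algebra $V_{2N-3}$
translates along the subspace $w_1=w_2=0$. So $\fr b_{2N-3}$ has orbits of
dimension $2N+1$ where $(w_1,w_2)\ne(0,0)$. Its invariant $w_1/w_2$ is multiplied
by $-\Delta x$ under $P_{2N-3}$. By (R1), $M$ is given by $w_1=0$ or by $w_2=0$.

In these two cases the ratio $[N+1,N-2]/w_2$, respectively $[N+1,N-2]/w_1$, is an
invariant of $\fr b_{2N-3}$ and hence constant on the system. The field
$P_{2N-3}$ multiplies it by $-2\Delta x$, respectively $-\Delta x$, so the
constant is zero. We obtain the invariant systems
\begin{align}
[N+1,N-2]&=0,\qquad [N,N-1]=0,\label{S3}\\
[N+1,N-2]&=0,\qquad [N-1,N]=0.\label{S4}
\end{align}
For $N=2$ the first equation is $\ddot y=0$, so here we need $N\ge3$.

\subsection{The remaining algebras}

We denote the tangent lines at $p$ and $p_-$ by $\ell$ and $\ell_-$. The two-point
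invariants used below are classical. To compute stabilizers we let the groups act
on the sphere, on $\mathbb{RP}^1\times\mathbb{RP}^1$ and on $\mathbb{RP}^2$.

\medskip\noindent{\bf Algebras $\fr{aff}(2)\subset\fr{sl}(3)$, $N=2$.}
The affine orbit is open if $\ell$, $\ell_-$ and the chord $pp_-$ have three
distinct directions. At a generic point of $M$ there are therefore exactly two
directions. The stretchings that fix the chord pointwise and act along the other
direction fix both $1$-jets. They rescale the curvature at $p$ nontrivially. Hence
$\ddot y\equiv0$, and there is no DODS.

\medskip\noindent{\bf Algebra $\fr{so}(3,1)$, $N=2$.}
Put $w=x+iy$ and move the two points to $w=0$ and $w_-=\infty$. Their stabilizer
consists of rotations and dilations, and only the dilations fix the tangents. So
the orbits have dimension five. Locally they are the level sets of the argument
of $dw\,dw_-/(w-w_-)^2$, that is, of
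$$
I=\arctan\dot y+\arctan\dot y_--2\arctan\frac{\Delta y}{\Delta x}.
$$
The dilation has $\zeta_2=-\ddot y$. By (R1)--(R3) the system is $DI=0$, $I=C$.
This is row~5 of Table~2.

\medskip\noindent{\bf Algebra $\fr{so}(2,2)$, $N=2$.}
By (\ref{sub}) we may assume that $\dot y\dot y_-\ne0$. A point with $x=x_-=x_0$ is
fixed by $(x-x_0)^2\dx$, for which $\zeta_2=-2\dot y$. A point with $y=y_-=y_0$ is
fixed by $(y-y_0)^2\dy$, for which $\zeta_2=2\dot y^2$. So $\Delta x\Delta y\ne0$
by (R2). Move the points to $(0,0)$ and $(\infty,\infty)$. The stabilizer of the
two $1$-jets is spanned by $x\dx+y\dy$, which has $\zeta_2=-\ddot y$. The orbits
have dimension five, with the invariant
$$
I=\dot y\,\dot y_-\left(\frac{\Delta x}{\Delta y}\right)^2 .
$$
Again the system is $DI=0$, $I=C$. This is row~6.

\medskip\noindent{\bf Algebra $\fr{sl}(3)$, $N=3$.}
By (\ref{sub}) both curvatures may be assumed nonzero. The conditions $p=p_-$ and
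$\ell=\ell_-$ have codimension two and can be ignored.

Suppose that one point lies on the tangent at the other. Put the latter point at
the origin, with the $x$-axis as its tangent. Put the former at infinity on this
axis, with the line at infinity as its tangent. Consider $X=y\dx$. On a curve
$y=cx^2+\cdots$ its characteristic $\eta-\xi\dot y$ is $-2c^2x^3+\cdots$. In the
chart $s=y/x$, $r=1/x$ we have $X=-s^2\partial_s-sr\,\partial_r$, and on a curve
$r=\tilde cs^2+\cdots$ the characteristic is $\tilde cs^3+\cdots$. So $X$ fixes
both $2$-jets and has $\zeta_3\ne0$ at both points. By (R2) this case is
impossible.

Otherwise, put $p$ at the origin with $\ell$ the $x$-axis, and put $p_-$ at
infinity on the $y$-axis with $\ell_-$ the line at infinity. The stabilizer of the
$1$-jets is $\{x\dx,y\dy\}$. The stabilizer of the $2$-jets is spanned by
$x\dx+2y\dy$, which preserves every parabola $y=cx^2$ and has
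$\zeta_3=-y^{(3)}$. The orbits thus have dimension seven. An invariant is
$$
I=\frac{\ddot y}{\ddot y_-}\left(\frac{[1,2]}{[2,1]}\right)^3
=\frac{\det(R,\dot R,\ddot R)\,\det(R_-,\dot R_-,R)^3}
{\det(R_-,\dot R_-,\ddot R_-)\,\det(R,\dot R,R_-)^3},\qquad R=(1,x,y).
$$
Indeed, the last expression is unchanged by linear maps of $\mathbb R^3$ and by
rescaling or reparametrizing either of the curves $R$, $R_-$. The system is
$DI=0$, $I=C$. Using (\ref{ddrules}) we obtain row~7.

\subsection{The result}

Collecting the cases, we obtain the main theorem.

\begin{theorem}\label{main}
Let an analytic DODS (\ref{DODE}),(\ref{delay}) of order $N\ge1$ satisfy (C1) and
(C2), and let $2N+2\le n\le\infty$. Then exactly one of the following holds:
\begin{enumerate}
\item the DODS is composite;
\item $N\ge2$, and a point transformation takes the DODS into a system of Table~2
and $L$ into the algebra listed with it.
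\end{enumerate}
Conversely, every system of Table~2 is a DODS, and the listed algebra is its full
symmetry algebra on $\Omega=\mathbb R^2$.

In particular, a DODS that is not composite has $n\le3$ for $N=1$ and $n\le2N+3$
for $N\ge2$. Up to equivalence, the value $2N+3$ is attained by the system
(\ref{S1}) and by no other such DODS.
\end{theorem}

\begin{pf}
We have shown that at least one of the two alternatives holds, and that each
system of Table~2 admits the listed algebra. Three points remain to be checked.

{\it The systems are DODSs.} In each row the delay relation locally expresses
$\Delta y$ as a nonconstant polynomial in $\Delta x$, with coefficients depending
on the derivatives. For rows 1--4 this follows from (\ref{dd}). In rows 5--7 the
relation determines $\Delta y/\Delta x$. So it can be solved for $x_-$ near a
generic point with $\Delta x>0$, and (C2) holds. The relation can also be solved
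for a delayed derivative that does not occur in the DODE, while the DODE contains
$y_-$. Hence $M\to J^N$ is generically a submersion, which is (C1).

{\it The systems are not composite.} The delay relation of a composite system
involves only the points $p$ and $p_-$, and point transformations preserve this
property. Every relation in Table~2 involves derivatives.

{\it There are no further symmetries.} By the classification, a system of Table~2
has $n\le2N+3$, with equality only if $L\cong\fr g_{2N-2}$. The Levi factor of
$\fr g_{2N-2}$ is $\fr{sl}(2)$, and all its irreducible submodules in
$\fr g_{2N-2}$ have odd dimension. So $\fr g_{2N-2}$ contains neither the
semisimple algebras of rows 5--7, nor $\fr g_{2N-3}$, in which $V_{2N-3}$ is an
irreducible submodule of even dimension. In row~2 the perfect algebra
$\fr s_{2N-2}$ would have to be $[L,L]$. Then $L$ would contain a field $Y$ that
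commutes with $\dx$ and $x\dx+(N-1)y\dy$ and satisfies $[\dy,Y]=\dy$. This forces
$Y=y\dy$, which does not preserve (\ref{S2}).
\end{pf}

For $N=2$, three families with six-dimensional algebras are already reported
in~\cite{DKMW3}. We claim no novelty for rows 2, 5 and 6 in that order.

\section{DODSs with a moving delayed point}\label{reg}

Differentiating the delay relation along a solution gives
$$
\Bigl(1-\sum_{i<N}g_{y_-^{(i)}}\,y_-^{(i+1)}\Bigr)\frac{dx_-}{dx}=Dg ,
$$
where $y^{(N)}=f$ is substituted in $Dg$. If $Dg\equiv0$, the delayed point stays
at rest unless the initial function satisfies an additional equation. We call a
DODS {\it regular} if $Dg\not\equiv0$. Equivalently, $DG\not\equiv0$ on the system
for a defining function $G$ of $M$. As in (R3), this condition does not depend on
the coordinates. Every system with $x_-=g(x)$ is regular, for instance
(\ref{exN}).

\begin{corollary}\label{cor}
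A regular DODS that is not composite has $n\le2N+1$, unless $N\ge3$ and it is
equivalent to (\ref{S4}). The system (\ref{S4}) is regular and has $n=2N+2$. For
every $N$ there is a regular DODS with $n=2N+1$ that is not composite.
\end{corollary}

\begin{pf}
In rows 5--7 the DODE is $DI=0$, so these systems are not regular. By
(\ref{ddrules}),
\begin{gather*}
D\left((\Delta x)^N[N,N]\right)=N(\Delta x)^{N-1}[N+1,N-1],\\
\Delta x\,Dw_1=N\left([N+1,N-2]-w_1\right),\qquad
\Delta x\,Dw_2=(N-1)(w_1-w_2).
\end{gather*}
Thus rows 1--3 are not regular and row~4 is. The first two assertions now follow
from Theorem~\ref{main}.

For $N=1$ the value $3$ is attained by the Euclidean invariant system
$\dot y=\Delta y/\Delta x$, $(\Delta x)^2+(\Delta y)^2=1$ of~\cite{DKMW1}. For
$N\ge2$ consider
$$
2\,[N+1,N-2]=w_1,\qquad G=w_1-2w_2=0 .
$$
The coefficients of $y$ in $w_1$ and $w_2$ have opposite signs, so the relation can
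be solved for $x_-$ as in the proof of Theorem~\ref{main}. It can also be solved
for $y_-^{(N-1)}$, whereas the highest delayed derivative in the DODE is
$y_-^{(N-2)}$. So this is a DODS. It admits $\fr b_{2N-3}$, which has dimension
$2N+1$. It is regular, because $\Delta x\,DG=-(3N-2)w_2$ on the system. Its delay
relation involves $y^{(N-1)}$, a property preserved by point transformations. Hence
it is neither composite nor equivalent to (\ref{S4}), and $n=2N+1$.
\end{pf}

\section{Conclusions}\label{concl}

We have determined all analytic DODSs of order $N$ with at least $2N+2$ point
symmetries. For $N=1$ they are linearizable, as found in~\cite{DKMW1}. The proof
given here also covers infinite-dimensional algebras, without assuming that they
contain large finite-dimensional subalgebras.

For $N\ge2$ the role of linear systems passes to the larger class of composite
systems (\ref{comp}). Every DODS with $n=\infty$ is composite
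(Theorem~\ref{thinf}), and so is every DODS with $2N$ commuting linearly connected
symmetries (Theorem~\ref{thconn}). Commutativity cannot be dropped, since
(\ref{S1}) admits the $2N$ fields $\dy,x\dy,\dots,x^{2N-2}\dy,y\dy$.

Outside the composite class the maximal dimension for $N\ge2$ is $2N+3$, and
Table~2 lists all systems with $n\ge2N+2$ (Theorem~\ref{main}). Among regular
systems that are not composite the maximum is $3$ for $N=1$, $5$ for $N=2$ and
$2N+2$ for $N\ge3$. In the last case the extremal system is unique
(Corollary~\ref{cor}). Systems with $n\le2N+1$ and systems with several delays
have not been classified here.

\newpage
\noindent{\bf\large Appendix}

\begin{center}{\bf Table 1. The algebras of Section~\ref{class}}\end{center}

The second column gives the number of the type in~\cite{GKO}. We use
$V_d=\{\dy,x\dy,\dots,x^d\dy\}$, $P_d=x^2\dx+d\,xy\,\dy$ and $E=x\dx+y\dy$.

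{\small
$$
\renewcommand{\arraystretch}{1.5}
\begin{array}{|c|c|c|l|}
\hline
\mbox{Algebra}&\mbox{Type}&\mbox{Dimension}&\mbox{Basis}\\ \hline
\fr b_d&26&d+4&V_d,\ \ \dx,\ \ x\dx,\ \ y\dy\\ \hline
\fr s_d&27&d+4&V_d,\ \ \dx,\ \ 2x\dx+d\,y\dy,\ \ P_d\\ \hline
\fr g_d&28&d+5&V_d,\ \ \dx,\ \ x\dx,\ \ y\dy,\ \ P_d\\ \hline
\fr{aff}(2)&6&6&\dx,\ \ \dy,\ \ x\dx,\ \ y\dx,\ \ x\dy,\ \ y\dy\\ \hline
\fr{so}(3,1)&7&6&\dx,\ \ \dy,\ \ E,\ \ y\dx-x\dy,\\
&&&(x^2-y^2)\dx+2xy\dy,\ \ 2xy\dx+(y^2-x^2)\dy\\ \hline
\fr{so}(2,2)&16&6&\dx,\ \ x\dx,\ \ x^2\dx,\ \ \dy,\ \ y\dy,\ \ y^2\dy\\ \hline
\fr{sl}(3)&8&8&\fr{aff}(2),\ \ xE,\ \ yE\\ \hline
\end{array}
$$}

\begin{center}{\bf Table 2. DODSs with $n\ge2N+2$ that are not composite}\end{center}

The divided differences $[i,j]$ are defined in (\ref{dd}). The constant $C$ is
nonzero in rows 6 and 7. Only row~4 is regular.

{\footnotesize
$$
\renewcommand{\arraystretch}{2.5}
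\setlength{\arraycolsep}{3pt}
\begin{array}{|c|c|c|c|c|c|}
\hline
&N&L&n&\mbox{DODE}&\mbox{Delay relation}\\ \hline
1&\ge2&\fr g_{2N-2}&2N+3&[N+1,N-1]=0&[N,N]=0\\ \hline
2&\ge2&\fr s_{2N-2}&2N+2&[N+1,N-1]=0&(\Delta x)^N[N,N]=1\\ \hline
3&\ge3&\fr g_{2N-3}&2N+2&[N+1,N-2]=0&[N,N-1]=0\\ \hline
4&\ge3&\fr g_{2N-3}&2N+2&[N+1,N-2]=0&[N-1,N]=0\\ \hline
5&2&\fr{so}(3,1)&6&
\dfrac{\ddot y}{1+\dot y^2}=\dfrac{2(\dot y\Delta x-\Delta y)}{(\Delta x)^2+(\Delta y)^2}&
\arctan\dot y+\arctan\dot y_--2\arctan\dfrac{\Delta y}{\Delta x}=C\\ \hline
6&2&\fr{so}(2,2)&6&
\ddot y=2\dot y\left(\dfrac{\dot y}{\Delta y}-\dfrac1{\Delta x}\right)&
\dot y\,\dot y_-(\Delta x)^2=C(\Delta y)^2\\ \hline
7&3&\fr{sl}(3)&8&
y^{(3)}=\dfrac{3\ddot y}{\Delta x}
\left(\dfrac{\ddot y}{[2,1]}-\dfrac{[2,1]}{[1,2]}-1\right)&
\ddot y\,[1,2]^3=C\,\ddot y_-\,[2,1]^3\\ \hline
\end{array}
$$}

\end{document}
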